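# The sharp Sobolev range of the local fractional maximal operator on arbitrary open sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all exponents $1\le p\le q\le\infty$, endpoints included, for which the local fractional maximal operator of order $1+n/p-n/q$ maps $L^p(\Omega)$ boundedly to $\dot W^{1,q}(\Omega)$ for every open set $\Omega\subsetneq\mathbb R^n$. In particular, the operator of order one gains a derivative in $L^p$ for every $p>1$, with a constant independent of $\Omega$, while the weak type $(1,1)$ estimate fails. This solves two problems of Ramos, Saari and Weigt. We also answer their question on $W^{1,1}$ regularity for bounded extension domains.

## 1. Introduction

Let $n\ge2$, let $\Omega\subsetneq\mathbb R^n$ be open and nonempty, and put $\delta(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Write $A_rf(x)$ for the mean of $f$ over $B(x,r)$. The local fractional maximal function is
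$$M^\Omega_\alpha f(x)=\sup_{0<r<\delta(x)}r^\alpha A_r|f|(x),\qquad x\in\Omega .$$
Let $M_\alpha$ be the global operator, in which all $r>0$ are allowed. Kinnunen and Saksman [KS] proved that $|\nabla M_\alpha f|\le CM_{\alpha-1}f$ for $\alpha\ge1$. This pointwise bound fails for the local operators [HKKT, Example 4.1]. We study the corresponding scale-invariant norm inequality
$$\|\nabla M_\alpha^\Omega f\|_{L^q(\Omega)}\le C\|f\|_{L^p(\Omega)},\qquad \alpha=1+\frac np-\frac nq. \tag{1}$$

### Previous results

To my knowledge, the best known results are the following.

* Heikkinen, Kinnunen, Korvenpää and Tuominen [HKKT, Theorem 3.2] proved (1) for every $\Omega$ when
$$p>\frac n{n-1},\qquad 1\le\alpha<1+\min\Big\{\frac{n-1}p,\ n-\frac{2n}{(n-1)p}\Big\}.$$
* Ramos, Saari and Weigt [RSW, Theorem 1.1] proved (1) for $\alpha=1$ and every $\Omega$ when $p>1+1/n$. They reached all $p>1$ if $\mathbb R^n\setminus\Omega$ is convex, or if $\Omega$ is bounded and satisfies a uniform curvature bound. For $\alpha>1$, $p>1$ and bounded $\Omega$ they obtained an $L^p\to L^p$ gradient bound, with no gain of integrability.

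It is left open in [RSW, §8.1] whether the case $\alpha=1$ holds for all $\Omega$ and all $p>1$. Scale-invariant estimates with $\alpha>1$ and $p\le n/(n-1)$ are posed as an open problem in [RSW, §8.4].

### New results

Consider the points
$$O=(0,0),\quad P=(1,1),\quad Q=\Big(\frac n{n+1},\frac1{n+1}\Big),\quad R=\Big(1-\frac1{2n},\frac12\Big).$$
The point $R$ lies on the segment $PQ$. Let $\mathcal T$ be the closed triangle $OPQ$ with the half-open segment $[P,R)$ removed. Thus $(1/p,1/q)\in\mathcal T$ means
$$p\le q\le np,\qquad \frac np\le n-1+\frac1q,$$
where the last inequality is required to be strict if $q<2$.

**Theorem A.** *Let $1\le p\le q\le\infty$ and $\alpha=1+n/p-n/q$.*

*(a) Suppose $(1/p,1/q)\in\mathcal T$. For every $\Omega$ and every $f\in L^p(\Omega)$, the function $M^\Omega_\alpha f$ is weakly differentiable, and (1) holds with $C=C(n,p,q)$. If $\sup\delta<\infty$ and $\beta\ge\alpha$, the same holds for $M_\beta^\Omega$ with constant $C(n,p,q,\beta)(\sup\delta)^{\beta-\alpha}$.*

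*(b) If $(1/p,1/q)\notin\mathcal T$, there is a connected $\Omega$ on which (1) fails for every $C$, already for $f\in C_c^\infty(\Omega)$.*

*(c) There is a connected $\Omega$ on which $\|\nabla M_1^\Omega f\|_{L^{1,\infty}(\Omega)}\le C\|f\|_{L^1(\Omega)}$ fails for every $C$, already for $f\in C_c^\infty(\Omega)$.*

Part (a) contains all the norm estimates listed above. In particular,
$$\|\nabla M_1^\Omega f\|_{L^p(\Omega)}\le C_{n,p}\|f\|_{L^p(\Omega)}\qquad\text{for all }\Omega\text{ and all }1<p\le\infty .$$

Our second result concerns the inequality
$$\|\nabla M_\alpha^\Omega f\|_{L^{n/(n-\alpha)}(\Omega)}\le C\|f\|_{W^{1,1}(\Omega)}. \tag{2}$$
Weigt [W] proved its analogue on $\mathbb R^n$. On general domains it fails [HKKT, §4]. For Lipschitz domains and $\alpha=1$ it is [RSW, Corollary 1.2]. The authors of [RSW] remark that $\alpha>1$ is also accessible, and ask which domains satisfy (2) for $0<\alpha\le1$ (Question 8.1).

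**Theorem B.** *Let $\Omega$ be bounded and admit a bounded extension operator $W^{1,1}(\Omega)\to W^{1,1}(\mathbb R^n)$. If $1\le\alpha<n$, then (2) holds. If $0<\alpha<1$, then (2) holds if and only if*
$$\sup_{z\in\mathbb R^n,\ r>0}\ r^{\gamma-n}\int_{\Omega\cap B(z,r)}\delta^{-\gamma}\,dx<\infty,\qquad \gamma=\frac{n(1-\alpha)}{n-\alpha}. \tag{3}$$
*In particular, (2) holds on every bounded Lipschitz domain for all $0<\alpha<n$.*

### Method

As in [RSW], the problem reduces to averages of radius exactly $\delta(x)$. We also use their observation that the sets $\{x:|x-y|<\delta(x)\}$ are convex.

The main new idea is to regard the gradient of these averages as the tangential gradient of a wave along the graph $t=\delta(x)$. Since $\delta$ is 1-Lipschitz, the energy flux through this graph controls that gradient in $L^2$. This avoids the half derivative lost in taking a supremum over radii. We combine this estimate with the classical analytic family of spherical means [Str, St] and with a frequency decomposition familiar from lacunary maximal operators (cf. [DR]).

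## 2. Reduction to a linear operator

Let $\omega_n=|B(0,1)|$ and let $\sigma$ denote surface measure. For $f\in C^1(\mathbb R^n)$ put
$$I(x,r)=\int_{B(x,r)}f,\qquad F(x)=I(x,\delta(x)),\qquad Gf(x)=\nabla\big[A_{\delta(x)}f(x)\big].$$
Here $Gf$ is defined for a.e. $x\in\Omega$, and the gradient also acts on the radius. We have
$$\partial_rI=\int_{\partial B(x,r)}f\,d\sigma,\qquad \nabla_xI=\int_{\partial B(x,r)}\frac{y-x}r f(y)\,d\sigma(y).$$
Also $\nabla\delta(x)=(x-b_x)/\delta(x)$ a.e. in $\Omega$, where $b_x$ is a nearest point of $\mathbb R^n\setminus\Omega$. Hence, as in [RSW, Proposition 5.1],
$$\nabla F(x)=\int_{\partial B(x,\delta(x))}\frac{y-b_x}{\delta(x)}f(y)\,d\sigma(y),\qquad \delta\, Gf=\omega_n^{-1}\delta^{1-n}\nabla F-n(A_\delta f)\nabla\delta. \tag{4}$$
From (4), and by differentiating $\omega_n^{-1}\int_{B(0,1)}f(x+\delta(x)y)\,dy$, we get
$$|\delta\,Gf|\le3n\|f\|_\infty,\qquad |Gf|\le2A_\delta|\nabla f|. \tag{5}$$

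The following lemma is a variant of arguments in [KS, HKKT, RSW].

**Lemma 1.** *Let $\alpha>0$ and $0\le f\in C_c^\infty(\mathbb R^n)$. Then $M_\alpha^\Omega f$ is locally Lipschitz in $\Omega$. For a.e. $x\in\Omega$ there is $r\in(0,\delta(x)]$ such that $M_\alpha^\Omega f(x)=r^\alpha A_rf(x)$ and*
$$|\nabla M_\alpha^\Omega f(x)|\le(n+\alpha)\,r^{\alpha-1}A_rf(x)+\delta(x)^\alpha|Gf(x)|.$$

*Proof.* The functions
$$u_s(x)=(s\delta(x))^\alpha\,\omega_n^{-1}\int_{B(0,1)}f(x+s\delta(x)y)\,dy,\qquad 0\le s\le1,$$
are continuous in $s$ and locally Lipschitz in $x$, uniformly in $s$. So $M_\alpha^\Omega f=\max_su_s$ is locally Lipschitz.

Fix a point $x$ at which $\delta$ and $M^\Omega_\alpha f$ are differentiable. Since $u_0=0\le u_1$, the maximum at $x$ is attained at some $s>0$. Put $r=s\delta(x)$. The function $M_\alpha^\Omega f-u_s$ has a minimum at $x$, so $\nabla M_\alpha^\Omega f(x)=\nabla u_s(x)$.

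If $s=1$, the product rule gives the claim. If $s<1$, then $\partial_r(r^{\alpha-n}I)=0$ at $(x,r)$. Therefore $\nabla u_s(x)=\omega_n^{-1}r^{\alpha-n}\nabla_xI$, and $|\nabla_xI|\le\partial_rI=(n-\alpha)I/r$. ∎

The main task is now to prove
$$\|\delta^{1+n/p-n/q}\,Gf\|_{L^q(\Omega)}\le C(n,p,q)\|f\|_{L^p(\mathbb R^n)} \tag{6}$$
for $(1/p,1/q)\in\mathcal T$.

**Conventions.** Fix $\phi\in C_c^\infty(B(0,1))$ with integral one and vanishing moments of orders $1,\dots,n$. Write $\phi_t=t^{-n}\phi(\cdot/t)$, and similarly for other kernels.

Estimates for $G$, and for the operators $G_\nu$ below, are stated on the class $\mathcal X$ of smooth functions whose derivatives of all orders $\ge0$ are integrable, and hence bounded. To interpolate, we first compose with $f\mapsto\phi_\varepsilon*f$, which maps $L^1$ into $\mathcal X$, and restrict the output to a compact subset of $\Omega$. We then apply the Riesz–Thorin or Stein theorem [SW, Chapter V] componentwise. The resulting bounds are uniform in $\varepsilon$ and in the compact set, and pass to $\mathcal X$ by Fatou's lemma.

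Constants in Sections 3–5 do not depend on $\Omega$.

## 3. The energy estimate

**Lemma 2.** *Let $V:\mathbb R^{n+1}\to\mathbb C^n$ and $v:\mathbb R^{n+1}\to\mathbb C$ be smooth, with $\partial_tV=\nabla v$ and $\partial_tv=\operatorname{div}V$. Put $\mathcal E=|V|^2+|v|^2$, and suppose that $\sup_t\int\mathcal E(x,t)\,dx<\infty$. Then*
$$\int_\Omega\big|V(x,\delta(x))+v(x,\delta(x))\nabla\delta(x)\big|^2dx\le\int_{\mathbb R^n}\mathcal E(x,0)\,dx.$$

*Proof.* This is the classical energy flux computation. With $\Phi=2\operatorname{Re}(\bar vV)$ we have $\partial_t\mathcal E=\operatorname{div}\Phi$. Let $\rho=\min(\delta,N)$. The field $X(x)=\int_0^{\rho(x)}\Phi(x,t)\,dt$ is locally Lipschitz and integrable. Since $|\nabla\rho|\le1$, almost everywhere
$$\begin{aligned}\operatorname{div}X&=\mathcal E(x,\rho)-\mathcal E(x,0)+\Phi(x,\rho)\cdot\nabla\rho\\&\ge|V(x,\rho)+v(x,\rho)\nabla\rho|^2-\mathcal E(x,0).\end{aligned}$$
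Integrate against $\chi(x/L)$, where $0\le\chi\le1$ is a test function equal to one near the origin. As $L\to\infty$, the integral of the left side tends to zero because $X\in L^1$. Fatou's lemma gives the claimed bound for the integral over $\{0<\delta<N\}$. Let $N\to\infty$. ∎

Write $|D|=\sqrt{-\Delta}$. The next lemma is the standard square function argument for maximal multipliers (cf. [St]).

**Lemma 3.** *Suppose $m\in C^1(0,\infty)$ satisfies $|m(s)|\le K\min(s,s^{-1})$ and $|sm'(s)|\le K$. If $\hat g\in L^1\cap L^2$, then*
$$\big\|\sup_{t>0}|m(t|D|)g|\big\|_2\lesssim K\|g\|_2.$$

*Proof.* Use a smooth dyadic partition of unity to write $m=\sum_{j\in\mathbb Z}m_j$, with $m_j$ supported in $[2^{j-1},2^{j+1}]$. Then $|m_j|\lesssim K2^{-|j|}$, and $\tilde m_j(s)=sm_j'(s)$ satisfies $|\tilde m_j|\lesssim K$. The fundamental theorem of calculus gives
$$\sup_t|m_j(t|D|)g|^2\le2\int_0^\infty|m_j(t|D|)g|\,|\tilde m_j(t|D|)g|\,\frac{dt}t .$$
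By Cauchy–Schwarz and Plancherel, the right side has integral $\lesssim K^22^{-|j|}\|g\|_2^2$. Take square roots and sum in $j$. ∎

For $\frac12\le\operatorname{Re}\nu\le\frac n2+1$, let
$$j_\nu(s)=s^{-\nu}J_\nu(s)=\frac{2^{-\nu}}{\sqrt\pi\,\Gamma(\nu+\frac12)}\int_{-1}^1e^{is\tau}(1-\tau^2)^{\nu-1/2}d\tau ,$$
where $J_\nu$ is the Bessel function. We write $K_\nu$ for any quantity of the form $Ce^{C|\nu|^2}$ with $C=C(n)$. This growth is admissible in Stein's interpolation theorem. The integral formula gives $|j_\nu|+|j_\nu'|+|j_\nu''|\le K_\nu$ on $\mathbb R$.

For $f\in\mathcal X$ define
$$u_\nu(x,t)=j_\nu(t|D|)f(x),\qquad G_\nu f(x)=\nabla\big[u_\nu(x,\delta(x))\big].$$
Then $G_\nu f(x)$ is analytic in $\nu$ and bounded by $K_\nu\||\xi|\hat f\|_1$. If $\lambda=\nu-n/2$ has $\operatorname{Re}\lambda\ge0$, the classical formula for the Fourier transform of $(1-|x|^2)_+^\lambda$ [SW, Chapter IV] gives
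$$u_\nu(x,t)=\frac{2^{-\lambda}(2\pi)^{-n/2}}{\Gamma(\lambda+1)}\,t^{-n}\int\Big(1-\frac{|x-y|^2}{t^2}\Big)_+^\lambda f(y)\,dy. \tag{7}$$
In particular, $G$ is a constant multiple of $G_{n/2}$.

**Proposition 4.** *If $\frac12\le\operatorname{Re}\nu\le\frac n2$ and $f\in\mathcal X$, then*
$$\|\delta^{\nu+1/2}G_\nu f\|_{L^2(\Omega)}\le K_\nu\big\||D|^{1/2-\nu}f\big\|_2.$$

*Proof.* Put $g=|D|^{1/2-\nu}f$. Since $\hat f$ is bounded and rapidly decreasing and $2\operatorname{Re}\nu-1<n$, the function $g$ belongs to every Sobolev space $H^k$. Let $\mathcal R=\nabla|D|^{-1}$ and
$$a(s)=s^{\nu+1/2}j_\nu(s),\qquad \tilde a(s)=s^{\nu+1/2}j_\nu'(s)=a'(s)-(\nu+\tfrac12)\frac{a(s)}s.$$
By the chain rule,
$$\delta^{\nu+1/2}G_\nu f(x)=\Big[a(t|D|)\mathcal Rg(x)+\tilde a(t|D|)g(x)\,\nabla\delta(x)\Big]_{t=\delta(x)}. \tag{8}$$

We compare $a$ with a trigonometric function. Bessel's equation reads
$$a''+a=(\nu^2-\tfrac14)s^{-2}a.$$
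The vector $Z=(a\cos s-a'\sin s,\ a\sin s+a'\cos s)$ satisfies $Z'=(a''+a)(-\sin s,\cos s)$. Hence $|Z'|\le|\nu^2-\frac14|s^{-2}|Z|$. By Gronwall's inequality, $|Z|\le K_\nu$ on $[1,\infty)$. It follows that $Z(s)$ converges to a limit $(z_1,z_2)$ as $s\to\infty$, with error at most $K_\nu/s$.

Put $h(s)=z_1\cos s+z_2\sin s$. For $s\ge1$ we obtain $|a-h|+|a'-h'|\le K_\nu/s$, and the equation gives $|a''-h''|\le K_\nu/s$. Consequently
$$|\tilde a-h'|+|\tilde a'-h''|\le K_\nu/s\qquad(s\ge1).$$
For $0<s\le1$, the assumption $\operatorname{Re}\nu\ge\frac12$ gives $|a|+|\tilde a|\le K_\nu s$ and $|a'|+|\tilde a'|\le K_\nu$. Therefore both functions
$$a(s)-h(s)+h(0)e^{-s},\qquad \tilde a(s)-h'(s)+h'(0)e^{-s}$$
satisfy the hypotheses of Lemma 3 with constant $K_\nu$.

The Poisson maximal operator $g\mapsto\sup_t|e^{-t|D|}g|$ is bounded on $L^2$. So replacing $(a,\tilde a)$ by $(h,h')$ in (8) produces an error of $L^2(\Omega)$ norm at most $K_\nu\|g\|_2$.

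Finally, since $h''=-h$, the pair
$$V=h(t|D|)\mathcal Rg,\qquad v=h'(t|D|)g$$
satisfies the hypotheses of Lemma 2, with energy at most $K_\nu\|g\|_2^2$. That lemma bounds the main term. ∎

**Corollary 5.** *Estimate (6) holds at $R$ and at $Q$.*

*Proof.* Proposition 4 with $\nu=n/2$ and the Hardy–Littlewood–Sobolev inequality give
$$\|\delta^{(n+1)/2}Gf\|_{L^2(\Omega)}\lesssim\big\||D|^{-(n-1)/2}f\big\|_2\lesssim\|f\|_{2n/(2n-1)}. \tag{9}$$
This is (6) at $R$.

For $Q$, consider the analytic family
$$S_z=\delta^{1+nz}G_{\nu(z)},\qquad\nu(z)=\tfrac12+\tfrac{n+1}2z,\qquad0\le\operatorname{Re}z\le1.$$
If $\operatorname{Re}z=0$, Proposition 4 gives $\|S_zf\|_2\le K_{\nu(z)}\|f\|_2$.

If $\operatorname{Re}z=1$, then $\operatorname{Re}\lambda=1$ in (7). The kernel in (7) is then locally Lipschitz in $(x,t)$, with gradient at most $K_{\nu(z)}t^{-n-1}$. Hence $\|S_zf\|_\infty\le K_{\nu(z)}\|f\|_1$.

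At $z=\frac{n-1}{n+1}$ we have $\nu(z)=n/2$. Stein's interpolation theorem yields
$$\big\|\delta^{1+n\frac{n-1}{n+1}}Gf\big\|_{L^{n+1}(\Omega)}\lesssim\|f\|_{(n+1)/n},$$
which is (6) at $Q$. ∎

## 4. The diagonal

For $k\in\mathbb Z$ let $\Omega_k=\{2^k\le\delta<2^{k+1}\}$ and $T_kf=1_{\Omega_k}\,\delta\,Gf$.

**Lemma 6.** *For $1\le p\le\infty$ and $f\in\mathcal X$, we have $\|T_kf\|_p\le C_n\|f\|_p$.*

*Proof.* By (5) and interpolation, it suffices to treat $p=1$. Put $r=2^{k+1}$ and $U=\{0<\delta<r\}$. On $\Omega_k$ we have $|A_\delta f|\le2^nA_r|f|$. By (4), it is therefore enough to show that
$$\int_U|\partial_iF|\,dx\le2\omega_{n-1}r^{n-1}\|f\|_1,\qquad i=1,\dots,n. \tag{10}$$
As observed in [RSW, Proposition 6.1], the set
$$E_y=\{x:|x-y|<\delta(x)\}=\bigcap_{b\notin\Omega}\{x:|x-y|<|x-b|\}$$
is convex. Also $E_y\cap U\subset B(y,r)$. For $\zeta\in C_c^1(U)$ with $|\zeta|\le1$, Fubini's theorem gives
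$$\int F\,\partial_i\zeta\,dx=\int f(y)\int_{E_y\cap B(y,r)}\partial_i\zeta(x)\,dx\,dy.$$
Each line parallel to the $i$th axis meets $E_y\cap B(y,r)$ in an interval, and the integral of $\partial_i\zeta$ over this interval has modulus at most $2$. So the inner integral has modulus at most $2\omega_{n-1}r^{n-1}$. Taking the supremum over $\zeta$ proves (10). ∎

**Proposition 7.** *Estimate (6) holds for $1<p=q<2$.*

*Proof.* Put $\psi=\phi-\phi_2$. It is supported in $B(0,2)$ and satisfies $|\hat\psi(\xi)|\lesssim\min(|\xi|^n,|\xi|^{-1})$. For $f\in\mathcal X$ and every $k$,
$$f=\phi_{2^k}*f+\sum_{j\ge1}\psi_{2^{k-j}}*f,$$
with uniform convergence of the gradients. By (5), $\delta Gf=\sum_{j\ge0}L_jf$ almost everywhere, where
$$L_0f=\sum_kT_k(\phi_{2^k}*f),\qquad L_jf=\sum_kT_k(\psi_{2^{k-j}}*f)\quad(j\ge1).$$
At each $x$ only one $k$ contributes, and $f\mapsto L_jf(x)$ is a bounded linear map on $L^1$. The second bound in (5) gives $|L_0f|\lesssim M_0f$, so $L_0$ is bounded on $L^p$. Fix $j\ge1$.

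*The $L^2$ bound.* The first inequality in (9) implies
$$\|T_kg\|_2\lesssim2^{-k(n-1)/2}\big\||D|^{-(n-1)/2}g\big\|_2.$$
The sets $\Omega_k$ are disjoint. Hence, for $f\in L^1\cap L^2$,
$$\|L_jf\|_2^2\lesssim\int\sum_k|2^k\xi|^{1-n}|\hat\psi(2^{k-j}\xi)|^2|\hat f(\xi)|^2d\xi\lesssim2^{-j(n-1)}\|f\|_2^2. \tag{11}$$

*The weak $L^1$ bound.* Let $g\in L^1$ have mean zero and be supported in $B(y,\ell)$. Then
$$\|\psi_{2^{k-j}}*g\|_1\lesssim\min(1,2^{j-k}\ell)\|g\|_1.$$
If $2^k\le\ell$, then $T_k(\psi_{2^{k-j}}*g)$ vanishes outside $B(y,4\ell)$. Lemma 6 therefore gives
$$\int_{\Omega\setminus B(y,4\ell)}|L_jg|\lesssim\sum_{2^k>\ell}\min(1,2^{j-k}\ell)\|g\|_1\lesssim j\|g\|_1. \tag{12}$$
Apply the Calderón–Zygmund decomposition, using (11) for the good part and (12) for each bad piece. This gives $\|L_jf\|_{1,\infty}\lesssim j\|f\|_1$.

By Marcinkiewicz interpolation,
$$\|L_jf\|_p\lesssim j\,2^{-j(n-1)(1-1/p)}\|f\|_p\qquad(1<p<2).$$
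These bounds are summable in $j$. ∎

## 5. Proof of Theorem A(a)

The power of $\delta$ in (6) is an affine function of $(1/p,1/q)$. Stein interpolation with complex powers of $\delta$ therefore shows that the set of points at which (6) holds is convex. By (5), Corollary 5 and Proposition 7, this set contains $O$, $Q$, $R$ and all $(s,s)$ with $\frac12<s<1$.

Every point of the triangle $OPQ$ off the side $PQ$ lies in the triangle with vertices $O,(s,s),Q$ for some $s$ close to $1$. The remaining points of $\mathcal T$ form the segment $[R,Q]$. Thus (6) holds on all of $\mathcal T$.

On $\mathcal T$, either $1<p\le q<\infty$ or $p=q=\infty$. In both cases $M_{\alpha-1}:L^p\to L^q$ is bounded. Lemma 1 and (6) now give
$$\|\nabla M_\alpha^\Omega f\|_{L^q(\Omega)}\lesssim\|f\|_{L^p(\mathbb R^n)},\qquad0\le f\in C_c^\infty(\mathbb R^n).$$
For $\beta\ge\alpha$, apply Lemma 1 with $\beta$ and bound the extra factors $r^{\beta-\alpha}$ and $\delta^{\beta-\alpha}$ by $(\sup\delta)^{\beta-\alpha}$.

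Now let $f\in L^p(\Omega)$, extended by zero, and put $p_0=\min(p,2)>1$. Choose $0\le f_i\in C_c^\infty(\mathbb R^n)$ with $\|f_i\|_p\le\|f\|_p$ and $f_i\to|f|$ in $L^{p_0}_{\rm loc}(\mathbb R^n)$. On each compact subset of $\Omega$ there are a constant $C$ and a ball $B$ such that
$$|M_\alpha^\Omega f_i-M_\alpha^\Omega f|\le CM_0\big(1_B(f_i-|f|)\big).$$
Hence $M_\alpha^\Omega f_i\to M_\alpha^\Omega f$ in $L^{p_0}_{\rm loc}(\Omega)$. The gradients are bounded in $L^q(\Omega)$, and $q>1$. By weak-* compactness, $M_\alpha^\Omega f$ has a weak gradient satisfying (1). The same argument applies to $M_\beta^\Omega$. ∎

## 6. Proof of Theorem A(b) and (c)

### 6.1. The condition $q\le np$

As in [HKKT, Example 4.1], take $\Omega=B(0,1)$ and concentrate $f$ near the boundary. Let $f\in C_c^\infty(\Omega)$ satisfy $0\le f\le1$, with $f=1$ for $1-3\varepsilon\le|y|\le1-2\varepsilon$ and $f=0$ for $|y|\le1-4\varepsilon$. Then $\|f\|_p\lesssim\varepsilon^{1/p}$.

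If $|x|=\varepsilon$, then $B(x,\delta(x))\supset B(0,1-2\varepsilon)$. So $M_\alpha^\Omega f(x)\ge c_0\varepsilon$, with $c_0=c_0(n,\alpha)>0$.

Next let $|x|=\Lambda\varepsilon$, where $\Lambda$ is large and $\varepsilon$ is small in terms of $\Lambda$. Suppose that $y=x+r\theta$ satisfies $|\theta|=1$, $0<r<\delta(x)$ and $f(y)\ne0$. Then $r\ge\frac12$ and
$$1-4\varepsilon\le|y|\le r+x\cdot\theta+\frac{|x|^2}{2r}\le r+x\cdot\theta+\varepsilon.$$
Thus $1-5\varepsilon-x\cdot\theta\le r<1-\Lambda\varepsilon$. Polar coordinates about $x$ give
$$M_\alpha^\Omega f(x)\le C_{n,\alpha}\,\varepsilon\int_{S^{n-1}}\big(5-\Lambda(1-\theta_1)\big)_+\,d\sigma(\theta).$$
Fix $\Lambda$ so large that the right side is at most $c_0\varepsilon/2$.

Integration along rays now gives $\int_{\varepsilon<|x|<\Lambda\varepsilon}|\nabla M_\alpha^\Omega f|\gtrsim\varepsilon^n$. By Hölder's inequality, $\|\nabla M_\alpha^\Omega f\|_q\gtrsim\varepsilon^{n/q}$. Letting $\varepsilon\to0$, we see that (1) forces $q\le np$.

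### 6.2. Complements of sequences

The remaining counterexamples come from domains for which the convex set $E_0$ has one face at each dyadic scale.

Let $0=d_0<d_1<d_2<\cdots$ tend to infinity. Put $\tau_k=2^{-k}d_k$, and assume that $\sum_{k\ge1}\tau_k\le1$. For $k\ge1$ define
$$\ell_k(t)=\sum_{i=1}^k2^{-i}(d_i-d_{i-1})(t-2^i)=s_kt-d_k.$$
Then $0<s_k\le1$. The signs of the summands show that
$$\ell_k(t)>\ell_m(t)\qquad\text{if }2^k<t<2^{k+1}\text{ and }m\ne k. \tag{13}$$
Put $w_k=(s_k,-1,0,\dots,0)$ and $b_k=2d_kw_k/|w_k|^2$. Then $d_k\le|b_k|\le2d_k$ and
$$|x-b_k|^2-|x|^2=\frac{4d_k}{|w_k|^2}\big(x_2-\ell_k(x_1)\big). \tag{14}$$
The set $\Omega=\mathbb R^n\setminus\{b_k:k\ge1\}$ is open and connected, and it contains the origin.

Fix a smooth $\varphi$ with $1_{B(0,1)}\le\varphi\le1_{B(0,2)}$, and let $f_\varepsilon=\varphi(\cdot/\varepsilon)$.

**Lemma 8.** *For every $N$ and all sufficiently small $\varepsilon$, there are disjoint sets $W_1,\dots,W_N\subset\Omega$ with*
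$$|W_k|\ge c\,\frac{2^{k(n-1)}\varepsilon}{\tau_k},\qquad|\nabla M_\alpha^\Omega f_\varepsilon|\ge c\,\tau_k2^{k(\alpha-n)}\varepsilon^{n-1}\quad\text{a.e. on }W_k.$$
*Here $c>0$ depends only on $n$ and $\alpha$.*

*Proof.* Let $W_k$ be the open set defined by
$$\tfrac54\,2^k<x_1<\tfrac74\,2^k,\qquad0<x_2-\ell_k(x_1)<\frac\varepsilon{4\tau_k},\qquad|x_i|<2^k\quad(i\ge3).$$
These sets are disjoint and have the stated measure.

As $\varepsilon\to0$, the closure of $W_k$ shrinks to a compact subset of the hyperplane $x_2=\ell_k(x_1)$. On that subset, (13) and (14) give $|x-b_k|=|x|<|x-b_m|$ for all $m\ne k$. Since $|b_m|\to\infty$, for small $\varepsilon$ and $k\le N$ we have $\delta(x)=|x-b_k|$ and $2^k\le|x|\le C_n2^k$ on $W_k$. By (14),
$$0<\delta(x)-|x|\le\frac{4d_k}{2\cdot2^k}\cdot\frac{\varepsilon}{4\tau_k}=\frac\varepsilon2\qquad(x\in W_k).$$

We claim that the radius $\delta=\delta(x)$ is optimal at each $x\in W_k$. Form $I$ and $F$ with $f=f_\varepsilon$. Then $I\le C\varepsilon^n$, and $I(x,r)=0$ for $r\le|x|-2\varepsilon$. If $\delta-\varepsilon/2\le r\le\delta$, the sphere $\partial B(x,r)$ passes within $\varepsilon/2$ of the origin, so
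$$\partial_rI(x,r)=\int_{\partial B(x,r)}f_\varepsilon\,d\sigma\ge c\varepsilon^{n-1}. \tag{15}$$
For $|x|-2\varepsilon<r<\delta$ we have $\delta-r\le5\varepsilon/2$. Since $I$ is nondecreasing in $r$, (15) gives $I(x,\delta)-I(x,r)\ge c\varepsilon^{n-1}(\delta-r)/5$. Therefore, for small $\varepsilon$,
$$\frac{r^{\alpha-n}I(x,r)}{\delta^{\alpha-n}I(x,\delta)}\le\big(1+C(\delta-r)\big)\Big(1-c'\,\frac{\delta-r}\varepsilon\Big)\le1.$$
This proves the claim, so $M_\alpha^\Omega f_\varepsilon=\omega_n^{-1}\delta^{\alpha-n}F$ on $W_k$.

Once $4\varepsilon\le d_1$, formulas (4) and (15) give
$$-\frac{b_k}{|b_k|}\cdot\nabla F(x)\ge\frac{|b_k|}{2\delta}\int_{\partial B(x,\delta)}f_\varepsilon\,d\sigma\gtrsim\tau_k\varepsilon^{n-1}.$$
The other term in the product rule is $F\,\nabla(\delta^{\alpha-n})=O(\delta^{\alpha-n-1}\varepsilon^n)$. It can be absorbed when $\varepsilon$ is small compared with $\min_{k\le N}\tau_k$. ∎

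*Proof of (b).* By Section 6.1 we may assume $q<\infty$. Since $\|f_\varepsilon\|_p\approx\varepsilon^{n/p}$, Lemma 8 gives
$$\frac{\|\nabla M_\alpha^\Omega f_\varepsilon\|_q^q}{\|f_\varepsilon\|_p^q}\gtrsim\varepsilon^{q(n-1+1/q-n/p)}\sum_{k=1}^N\tau_k^{q-1}2^{k((\alpha-n)q+n-1)}. \tag{16}$$
Choose
$$\tau_k=\frac1{(k+10)\log^2(k+10)}.$$
Then $\sum\tau_k\le1$, and $d_k=2^k\tau_k$ increases to infinity.

If $n/p>n-1+1/q$, take $N=1$ and let $\varepsilon\to0$ in (16). The ratio is unbounded.

If $n/p=n-1+1/q$, then $(\alpha-n)q=1-n$. The right side of (16) then equals $\sum_{k\le N}\tau_k^{q-1}$, which is unbounded in $N$ when $q<2$.

Together with Section 6.1, this covers every point outside $\mathcal T$. ∎

*Proof of (c).* Let $d_{k+1}=2^nd_k$ if $m^3\le k<m^3+m$ for some integer $m\ge1$, and let $d_{k+1}=\frac32d_k$ for all other $k\ge1$. The indices of the first kind have density zero, so $d_k^{1/k}\to\frac32$. Hence $\sum\tau_k\le1$ if $d_1>0$ is small enough.

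On the block $m^3\le k<m^3+m$, the quantity $\tau_k2^{k(1-n)}$ has a constant value $\eta_m$. Apply Lemma 8 with $\alpha=1$ and $N=m^3+m$. It shows that $|\nabla M_1^\Omega f_\varepsilon|\ge c\eta_m\varepsilon^{n-1}$ on a set of measure at least $cm\varepsilon/\eta_m$. Thus
$$\|\nabla M_1^\Omega f_\varepsilon\|_{1,\infty}\gtrsim m\varepsilon^n\gtrsim m\|f_\varepsilon\|_1,$$
and $m$ is arbitrary. ∎

## 7. Proof of Theorem B

Put $q=n/(n-\alpha)$. For sufficiency it is enough to prove
$$\|\nabla M_\alpha^\Omega f\|_{L^q(\Omega)}\lesssim\|\nabla f\|_{L^1(\mathbb R^n)},\qquad0\le f\in C_c^\infty(\mathbb R^n). \tag{17}$$
Indeed, the modulus of an extension of any $f\in W^{1,1}(\Omega)$ can be approximated by such functions in $W^{1,1}(\mathbb R^n)$, and hence in $L^{n/(n-1)}$. The limiting argument of Section 5 then applies.

**The case $1\le\alpha<n$.** Let $p=n/(n-1)\le q$. By the Sobolev inequality,
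$$\|M_{\alpha-1}f\|_q\lesssim\|f\|_p\lesssim\|\nabla f\|_1.$$
By (5), $\delta^n|Gf|\lesssim\|\nabla f\|_1$. Since $\alpha q=n(q-p)+p$, the diagonal case of (6) gives
$$\int_\Omega|\delta^\alpha Gf|^q\le\|\delta^nGf\|_\infty^{q-p}\int_\Omega|\delta Gf|^p\lesssim\|\nabla f\|_1^q.$$
Lemma 1 now yields (17).

**The case $0<\alpha<1$: sufficiency.** Put $s=1-\alpha$. Then $\gamma=sq\in(0,1)$ and $n-\gamma=(n-1)q$. Define
$$g(x)=\Big(\int_{\mathbb R^n}\frac{|f(x+h)-f(x)|^q}{|h|^{n+\gamma}}\,dh\Big)^{1/q},\qquad[f]=\|g\|_{L^q(\mathbb R^n)}.$$
By Hölder's inequality, $|A_tf(x)-f(x)|\lesssim t^sg(x)$ for all $t>0$.

Let $r$ be the optimal radius from Lemma 1. As in [W], we use $\alpha>0$ to compare the optimal ball with a larger one. If $2r\le\delta(x)$, optimality gives $A_{2r}f(x)\le2^{-\alpha}A_rf(x)$, and so
$$A_rf(x)\lesssim A_rf(x)-A_{2r}f(x)\lesssim r^sg(x).$$
If $2r>\delta(x)$, we use $A_rf(x)\le f(x)+Cr^sg(x)$. In both cases,
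$$r^{\alpha-1}A_rf(x)\lesssim g(x)+\delta(x)^{-s}f(x). \tag{18}$$

To estimate $Gf$, apply Lemma 6 to $f-\phi_{2^k}*f$ and (5) to $\phi_{2^k}*f$. Since $\int\phi=1$ and $\int\nabla\phi=0$, we get
$$\begin{aligned}\|T_kf\|_q^q&\lesssim\|f-\phi_{2^k}*f\|_q^q+2^{kq}\|\nabla(\phi_{2^k}*f)\|_q^q\\&\lesssim2^{-kn}\int_{|h|<2^k}\|f(\cdot+h)-f\|_q^q\,dh.\end{aligned}$$
Multiplying by $2^{-k\gamma}$ and summing in $k$ gives $\|\delta^\alpha Gf\|_{L^q(\Omega)}\lesssim[f]$. Together with (18) and Lemma 1, this proves
$$\|\nabla M_\alpha^\Omega f\|_{L^q(\Omega)}\lesssim[f]+\Big(\int_\Omega f^q\,\delta^{-\gamma}dx\Big)^{1/q}. \tag{19}$$

The embedding $[f]\lesssim\|\nabla f\|_1$ is classical, and we recall its proof. If $E$ is a bounded set of finite perimeter, the isoperimetric inequality gives
$$[1_E]^q\le\int\frac{\min(2|E|,\,|h|\operatorname{Per}E)}{|h|^{n+\gamma}}\,dh\lesssim|E|^{1-\gamma}(\operatorname{Per}E)^\gamma\lesssim(\operatorname{Per}E)^q.$$
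By Minkowski's inequality and the coarea formula,
$$[f]\le\int_0^\infty[1_{\{f>t\}}]\,dt\lesssim\|\nabla f\|_1.$$

For the last term of (19) we use Maz'ya's trace inequality [M, §1.4]. It states that if $q\ge1$ and a Borel measure $\mu$ satisfies $\mu(B(z,r))\le Kr^{(n-1)q}$ for all balls, then
$$\|f\|_{L^q(\mu)}\le C_{n,q}K^{1/q}\|\nabla f\|_1\qquad\text{for all }f\in C_c^\infty(\mathbb R^n).$$
For $d\mu=1_\Omega\delta^{-\gamma}dx$, the hypothesis is exactly (3). This proves (17).

**The case $0<\alpha<1$: necessity.** Assume (2). Since $\Omega$ is bounded, it suffices to verify (3) for $r\le2\operatorname{diam}\Omega$. If $B(z,2r)\subset\Omega$, then $\delta\ge r$ on $B(z,r)$, and the bound is immediate.

Otherwise $\delta<3r$ on $B(z,r)$. Choose a test function $f$ equal to one on $B(z,4r)$, with $\|f\|_{W^{1,1}}\le C_\Omega r^{n-1}$. On $\Omega\cap B(z,r)$ we then have $M_\alpha^\Omega f=\delta^\alpha$. Since $|\nabla\delta|=1$ a.e. in $\Omega$, inequality (2) gives
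$$\int_{\Omega\cap B(z,r)}\delta^{-\gamma}\,dx\lesssim r^{(n-1)q}=r^{n-\gamma}.$$

**Lipschitz domains.** A bounded Lipschitz domain is a $W^{1,1}$ extension domain, and it satisfies
$$|\{x\in\Omega\cap B(z,r):\delta(x)<t\}|\le C_\Omega\,t\,r^{n-1}\qquad(0<t\le r).$$
Since $\gamma<1$, summing over $t=2^{-j}r$, $j\ge0$, gives (3). ∎
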